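\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{center}
{\Large\bf
A short proof of the central simple module criterion\\[1ex]
for the strong Lefschetz property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize
{\sc Abstract.}\
Let $A$ be a graded Artinian algebra over a field of characteristic zero,
with an arbitrary positive grading.
Harima and Watanabe characterized the strong Lefschetz property (SLP) of $A$
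by the central simple modules of a linear form $z$.
We prove their criterion directly from one commutator identity on
$\Gr_{(z)}(A)$, with no appeal to the Clebsch--Gordan decomposition
or to tensor products.
We obtain self-contained proofs of the following theorems of theirs.
\begin{itemize}
\item[1.] The weak and strong Lefschetz properties pass from $\Gr_{(z)}(A)$ to $A$.
\item[2.] The SLP of $A$ is equivalent to the existence of a $z$ whose
central simple modules have the SLP with the correct reflecting degrees.
For Gorenstein $A$ the condition on degrees is automatic.
\item[3.] The SLP is preserved by finite free extensions whose fiber has it,
and by tensor products.
\item[4.] In $n$ variables, $n$ consecutive power sums define a complete
intersection with the SLP.
\end{itemize}
}
\end{quote}

\section{Introduction}

The central simple modules of Harima and Watanabe reduce the strong Lefschetz
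property of an algebra $A$ to that of some modules $U_f$ over $A/(z)$,
one for each size $f$ of a Jordan block of the linear form $z$.
The criterion appeared in \cite{HW2} for standard graded Gorenstein algebras.
Its general form, for any grading, is the main theorem of \cite{HW}
(Theorems~5.2 and~5.4 there); see also \cite{HW4} and \cite[Chapter~4]{book}.
The purpose of this note is to give it a short proof.

The proof in \cite{HW} runs through the implications
\[
A \text{ has SLP}\ \Leftarrow\ \Gr_{(z)}(A) \text{ has SLP}
\ \Leftarrow\ \textstyle\bigoplus_f\widetilde U_f \text{ has SLP}
\ \Leftarrow\ \text{all } U_f \text{ have SLP},
\]
where $\widetilde U_f=U_f\otimes K[t]/(t^f)$ and the reflecting degrees are
assumed to match.
The rightmost implication is the tensor product theorem, which rests on the
Clebsch--Gordan decomposition.
The middle one compares ranks of block triangular matrices.
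The leftmost uses a rank inequality from \cite{HW2}, the tensor product theorem
again, and a reduction of the strong Lefschetz property to the weak one.
For free extensions, Iarrobino, Macias Marques and McDaniel \cite{IMM} later
found another proof, which degenerates the extension to a tensor product and
then applies Clebsch--Gordan.
Elementary treatments of the tensor product with $K[t]/(t^f)$, or of monomial
complete intersections, include \cite{Kling}, \cite{PT} and \cite{RRR}.

Here the modules $\widetilde U_f$ play no part in the argument.
On $G=\bigoplus_p z^pA/z^{p+1}A$, let $t$ be the map induced by $z$,
let $L=g+t$ for a linear form $g$, and let $\theta$ multiply the $p$-th summand by $p$.
Then $\theta L-L\theta=t$, and therefore
\[
\theta(\Ker L^n)\subset\Ker L^{n+1}.
\]
A polynomial in $\theta$ extracts the last component of an element of $\Ker L^k$,
and a power of $t$ moves that component into a central simple module.
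There it is killed by precisely the power of $g$ that the hypothesis
declares injective. This proves the SLP of $G$, and one conjugation by a
diagonal matrix transfers it to $A$.

The ingredients have predecessors.
Differentiating a relation $L^kv=0$, at the price of one more factor $L$,
is the device used by Reid, Roberts and Roitman \cite{RRR} for monomial
complete intersections.
The diagonal conjugation is the usual semicontinuity argument for initial
ideals and associated graded rings; compare \cite{Wiebe} and \cite{IMM}.
The realization of central simple modules by means of the ends of Jordan
strings occurs in \cite{HW4}.
What we believe to be new is the proof of Theorem~\ref{thm:module},
in which the Euler operator $\theta$ leads straight from the central simple
modules to $G$.

Section~2 fixes the definitions.
Section~3 compares $A$ with $\Gr_{(z)}(A)$.
Section~4 proves the main theorem (Theorems~\ref{thm:main} and~\ref{thm:gor}).
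The proof is complete at that point.
Sections~5 and~6 deduce the other principal results of \cite{HW},
including the tensor product theorem.
No result on Lefschetz properties is quoted in any proof.

\section{Lefschetz elements and Jordan strings}

Throughout, $K$ is a field of characteristic zero.
A graded Artinian algebra is a finite-dimensional commutative graded
$K$-algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=K$.
It need not be generated by $A_1$.
Modules are graded and finite-dimensional, and $h_V(q)=\sum_i(\dim V_i)q^i$.

\begin{definition}
Let $V$ be an $A$-module and $c$ an integer.
A linear form $g\in A_1$ is \emph{$c$-Lefschetz} for $V$ if
\[
g^{c-2i}\colon V_i\longrightarrow V_{c-i}
\]
is bijective for every integer $i\le c/2$.
A nonzero module $V$ has the \emph{SLP} if such $g$ and $c$ exist.
Then $h_V$ is symmetric about $c/2$, its \emph{reflecting degree}.
In particular $c$ is the sum of the lowest and highest degrees of $V$,
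so this agrees with \cite[Definition~2.1]{HW}.
The module $V$ has the \emph{WLP} if, for some $g\in A_1$, all the maps
$g\colon V_i\to V_{i+1}$ have maximal rank.
\end{definition}

\begin{remark}\label{rem:basic}
The following facts are immediate.
\begin{itemize}
\item[(1)] A form $g$ is $c$-Lefschetz for a direct sum of $g$-stable graded
subspaces if and only if it is so for each summand.
\item[(2)] Raising all degrees of $V$ by $m$ replaces $c$ by $c+2m$.
\item[(3)] The $c$-Lefschetz forms for $V$ are a Zariski open subset of $A_1$.
\end{itemize}
\end{remark}

\begin{notrem}\label{nr:strings}
Fix $z\in A_1$. As a graded $K[z]$-module, $V$ is a direct sum of cyclic modules.
So it has a homogeneous basis made of \emph{strings} $e,ze,\dots,z^{f-1}e$
with $z^fe=0$. We call $e$ the \emph{head} and $f$ the \emph{length}. Put
\[
U_f=U_f(V)=\frac{(0:_Vz^f)+zV}{(0:_Vz^{f-1})+zV}\qquad(f\ge1).
\]
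The nonzero $U_f$ are the \emph{central simple modules} of $(V,z)$.
(We index them by length, whereas \cite{HW} numbers them consecutively.)
In any string basis, the heads of the strings of length $f$ give a basis of $U_f$.
Hence
\begin{equation}\label{eq:hilb}
h_V(q)=\sum_{f\ge1}h_{U_f}(q)\,(1+q+\dots+q^{f-1}).
\end{equation}
The $f$-th summand is the Hilbert series of $\widetilde U_f=U_f\otimes_K K[t]/(t^f)$.
If $h_{U_f}$ is symmetric about $(c-f+1)/2$, this summand is symmetric about $c/2$.

Suppose that $z$ is itself $c$-Lefschetz for $V$.
By Remark~\ref{rem:basic}(1) every string is symmetric about $c/2$. Thus in this case
\begin{equation}\label{eq:conc}
U_f\ \text{ is concentrated in degree }(c-f+1)/2 .
\end{equation}
\end{notrem}

\section{The Lefschetz properties of $\Gr_{(z)}(A)$}

\begin{notrem}\label{nr:gr}
For an $A$-module $V$ and $z\in A_1$, put
\[
G=\Gr_{(z)}(V)=\bigoplus_{p\ge0}G^p,\qquad G^p=z^pV/z^{p+1}V .
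\]
We call $p$ the \emph{level}. The word \emph{degree} and the notation $G_i$
refer to the grading inherited from $V$, so $h_G=h_V$.
Each $G^p$ is an $A$-module, and multiplication by $z$ on $V$ induces
$A$-linear maps $t\colon G^p\to G^{p+1}$ of degree one.
When $V=A$, the linear forms of the algebra $\Gr_{(z)}(A)$ act as the operators
$g+\mu t$ with $g\in A_1$ and $\mu\in K$.

Choose a string basis of $V$, and send each basis vector $z^pe$ to its class in $G^p$.
This identifies $V$ with $G$ as graded vector spaces, and $z$ with $t$.
\end{notrem}

\begin{lemma}\label{lem:rank}
Let $g\in A_1$ and $\mu\in K$. For all but finitely many $\lambda\in K$,
and for all $i$ and all $k\ge0$,
\[
\rank\bigl((g+\lambda\mu z)^k\colon V_i\to V_{i+k}\bigr)\ \ge\
\rank\bigl((g+\mu t)^k\colon G_i\to G_{i+k}\bigr).
\]
\end{lemma}

\begin{proof}
Identify $V$ with $G$ as above. Since $g$ preserves each $z^pV$, its action on $V$
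is a sum $g_0+g_1+g_2+\cdots$, where $g_j$ raises the level by $j$ and $g_0$ is the
action of $g$ on $G$.
For $\lambda\ne0$, let $D$ be multiplication by $\lambda^p$ on level $p$. Then
\[
D^{-1}(g+\lambda\mu z)D=(g_0+\mu t)+\lambda^{-1}g_1+\lambda^{-2}g_2+\cdots .
\]
A minor of the $k$-th power of this operator is a polynomial in $\lambda^{-1}$
whose constant term is the same minor of $(g_0+\mu t)^k$.
If that term is nonzero, the polynomial has finitely many roots.
Since $D$ preserves degrees and only finitely many pairs $(i,k)$ matter,
the lemma follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.6]{HW}}]\label{thm:gr}
For a graded Artinian algebra $A$, the WLP (resp.\ SLP) of $A$ is equivalent to
the WLP (resp.\ SLP) of $\Gr_{(z)}(A)$ for some $z\in A_1$.
\end{theorem}

\begin{proof}
Both properties say that certain powers of a linear form have maximal rank,
and the two algebras have the same Hilbert series.
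So they pass from $\Gr_{(z)}(A)$ to $A$ by Lemma~\ref{lem:rank}.
For the converse, take $z$ to be a weak (resp.\ strong) Lefschetz element of $A$.
Then $t$ is one for $\Gr_{(z)}(A)$, by the identification in~\ref{nr:gr}.
\end{proof}

\section{The criterion by central simple modules}

We first prove the substantial half of the criterion, in a form valid for modules.

\begin{theorem}\label{thm:module}
Let $V$ be an $A$-module, let $z,g\in A_1$, and let $c$ be an integer.
Assume that $g$ is $(c-f+1)$-Lefschetz for $U_f$ for every $f\ge1$.
Then $g+\lambda z$ is $c$-Lefschetz for $V$ for all but finitely many $\lambda\in K$.
\end{theorem}

The proof depends on one lemma. Write $L=g+t$, an operator on $G=\Gr_{(z)}(V)$.

\begin{lemma}\label{lem:euler}
Let $v=v_0+\dots+v_p$ with $v_j\in G^j$. If $L^kv=0$, then
\[
g^{k+p-a}\,t^a\,v_p=0\qquad\text{for }0\le a\le k+p .
\]
\end{lemma}

\begin{proof}
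Let $\theta$ act on $G^j$ as multiplication by $j$.
Then $\theta L-L\theta=t$, and $t$ commutes with $L$. Hence
\[
L^{n+1}\theta=\theta L^{n+1}-(n+1)\,tL^n\qquad(n\ge0).
\]
So each operator $\theta-j$ maps $\Ker L^n$ into $\Ker L^{n+1}$, and
\[
p!\,v_p=\theta(\theta-1)\cdots(\theta-p+1)\,v\ \in\ \Ker L^{k+p}.
\]
The terms $\binom{k+p}{a}g^{k+p-a}t^av_p$ of $L^{k+p}v_p$ have distinct levels $p+a$,
so each of them is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
{\em Step 1:}
Put $N^p=\Ker(t\colon G^p\to G^{p+1})$.
The surjection $z^p\colon V\to G^p$ has kernel $(0:_Vz^p)+zV$,
and the preimage of $N^p$ is $(0:_Vz^{p+1})+zV$.
It therefore induces an isomorphism of $A$-modules $U_{p+1}\to N^p$
that raises degrees by $p$. By hypothesis and Remark~\ref{rem:basic}(2),
\begin{equation}\label{eq:N}
g\ \text{ is $(c+p)$-Lefschetz for }N^p\qquad(p\ge0).
\end{equation}

\medskip\noindent
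{\em Step 2:}
Let $k=c-2i\ge0$. We claim that $L^k$ is injective on $G_i$.
Otherwise $L^kv=0$ for some $v=v_0+\dots+v_p\in G_i$ with $v_j\in G^j$ and $v_p\ne0$.
Let $a$ be the largest integer such that $w=t^av_p\ne0$.
Then $w$ lies in $N^{p+a}$ and has degree $i+a$.
Lemma~\ref{lem:euler} gives $t^{k+p}v_p=0$, so $a<k+p$, and it also gives
$g^{k+p-a}w=0$. But
\[
k+p-a=(c+p+a)-2(i+a),
\]
so by (\ref{eq:N}) this power of $g$ is injective on the part of $N^{p+a}$
of degree $i+a$. This contradiction proves the claim.

\medskip\noindent
{\em Step 3:}
By (\ref{eq:hilb}), $h_G=h_V$ is symmetric about $c/2$.
Hence $L^{c-2i}\colon G_i\to G_{c-i}$ is bijective for all $i\le c/2$.
Now apply Lemma~\ref{lem:rank} with $\mu=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{HW}}]\label{thm:main}
For a graded Artinian algebra $A$ of top degree $c$, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ has the SLP.
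\item[(ii)] For some $z\in A_1$, every central simple module $U_f$ of $(A,z)$ has the SLP,
and $h_{\widetilde U_f}$ has the reflecting degree $c/2$ of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (ii) says that each $U_f$ admits a $(c-f+1)$-Lefschetz form.

(i)$\Rightarrow$(ii): Take a $c$-Lefschetz form $z$ for $A$.
By (\ref{eq:conc}), every linear form is $(c-f+1)$-Lefschetz for $U_f$.

(ii)$\Rightarrow$(i): Since $K$ is infinite, Remark~\ref{rem:basic}(3) provides
one form $g$ that serves for all the finitely many nonzero $U_f$.
Apply Theorem~\ref{thm:module}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.4]{HW}}]\label{thm:gor}
For a graded Artinian Gorenstein algebra $A$, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ has the SLP.
\item[(ii)] For some $z\in A_1$, every central simple module of $(A,z)$ has the SLP.
\end{itemize}
\end{theorem}

\begin{proof}
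Let $c$ be the socle degree.
The pairings $A_i\times A_{c-i}\to A_c\cong K$ are perfect, and $z$ is self-adjoint.
So the basis dual to a string basis is again a string basis, with each string reversed.
A string of length $f$ with head in degree $d$ becomes one with head in degree $c-f+1-d$.
Since $h_{U_f}$ counts these heads in either basis, it is symmetric about $(c-f+1)/2$.
Thus the condition on reflecting degrees in Theorem~\ref{thm:main} always holds.
\end{proof}

\begin{remark}
The proofs above use only that $K$ is infinite and that $(k+p)!\ne0$ in $K$
in Step~2. For $V=A$ we have $p\le i$ there, so $k+p\le c$.
Hence Theorems~\ref{thm:main} and~\ref{thm:gor} also hold over an infinite field
of characteristic greater than $c$.
\end{remark}

\section{Finite free extensions and tensor products}

The first deduction below follows \cite[Section~6]{HW}, except that the tensor
product theorem is no longer an input.

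\begin{theorem}[{\cite[Theorem~6.1]{HW}}]\label{thm:free}
Let $B\to A$ be a finite flat, degree-preserving homomorphism of graded Artinian
algebras, and let $m$ be the maximal ideal of $B$.
If $B$ and $A/mA$ have the SLP, then so does $A$.
\end{theorem}

\begin{proof}
Let $z\in B_1$ be $b$-Lefschetz for $B$, and let $g\in A_1$ be $d$-Lefschetz for $A/mA$.
By (\ref{eq:conc}), $U_f(B)$ is concentrated in degree $(b-f+1)/2$, so $m$ kills it.
Flatness gives
\[
U_f(A)\cong U_f(B)\otimes_BA\cong U_f(B)\otimes_KA/mA .
\]
This is a direct sum of copies of $A/mA$ with degrees raised by $(b-f+1)/2$.
So $g$ is $(b+d-f+1)$-Lefschetz for it, and Theorem~\ref{thm:module} applies
with $c=b+d$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.10]{HW}}]\label{thm:tensor}
Let $V$ and $W$ be nonzero modules over graded Artinian algebras $A$ and $B$,
with Hilbert series symmetric about $b/2$ and $d/2$ respectively.
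Then the $A\otimes_KB$-module $V\otimes_KW$ has the SLP if and only if both $V$ and $W$ do.
\end{theorem}

\begin{proof}
Let $z\in A_1$ and $g\in B_1$, acting on the first and second factors.
Suppose that they are $b$-Lefschetz for $V$ and $d$-Lefschetz for $W$.
Then $U_f(V\otimes W)=U_f(V)\otimes W$ is a direct sum of copies of $W$ with degrees
raised by $(b-f+1)/2$, and Theorem~\ref{thm:module} applies with $c=b+d$.

Conversely, suppose that $z+g$ is $(b+d)$-Lefschetz for $V\otimes W$.
Take $w\ne0$ in the lowest degree $j$ of $W$, so that $g^{d-2j+1}w=0$.
If $v\in V_i$, $i\le b/2$, and $z^{b-2i}v=0$, the binomial theorem gives
\[
(z+g)^{b+d-2(i+j)}(v\otimes w)=0 .
\]
Hence $v=0$. As $h_V$ is symmetric, $z$ is $b$-Lefschetz for $V$.
The same argument applies to $W$.
\end{proof}

\section{Power sums of consecutive degrees}

For completeness we include the application given in \cite[Section~7]{HW},
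following the plan used there.
Let $R=K[x_1,\dots,x_n]$ with $\deg x_i=1$, and put $p_d=x_1^d+\dots+x_n^d$.
Let $S=K[e_1,\dots,e_n]$ be the ring of symmetric polynomials.
We use two classical facts: $R$ is free of rank $n!$ over $S$,
and the polynomials symmetric in $x_2,\dots,x_n$ form the ring $S[x_1]$.

\begin{proposition}[{\cite[Proposition~7.1]{HW}}]
For every $a\ge1$, the algebra $A=R/(p_a,\dots,p_{a+n-1})$ is an Artinian complete
intersection with the SLP.
\end{proposition}

\begin{proof}
{\em Step 1:}
Put $J=(p_a,\dots,p_{a+n-1})S$ and $I=(x_1^a,\dots,x_n^a)R$, so that $J\subset I$.
By Newton's identities $p_d\in J$ for all $d\ge a$.
Let $\rho\colon R\to S$ be the average over the symmetric group.
For $F\in R$ we have $\rho(x_i^aF)=\rho(x_1^aF')$ for some $F'\in S[x_1]$,
obtained by permuting the variables and averaging over the stabilizer of $x_1$.
Since $\rho$ is $S$-linear and $\rho(x_1^d)=p_d/n$, it follows that $\rho(I)\subset J$.
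Thus $I\cap S=J$, and $B=S/J$ is the ring of invariants of $R/I$.

\medskip\noindent
{\em Step 2:}
By Theorem~\ref{thm:tensor} and Remark~\ref{rem:basic}(3), $R/I$ has a strong
Lefschetz element $\sum\lambda_ix_i$ with all $\lambda_i\ne0$.
Rescaling the variables shows that $e_1$ is one too.
The bijections given by its powers are equivariant, so they restrict to bijections
on invariants. Hence $B$ has the SLP.

\medskip\noindent
{\em Step 3:}
The algebra $A=R\otimes_SB$ is finite free over $B$.
In particular it is Artinian, hence a complete intersection.
Its fiber is $H_n=R/(e_1,\dots,e_n)$, of dimension $n!$.
For $n\ge2$ we have $H_n/(x_n)\cong H_{n-1}$, and $x_n^n=0$ in $H_n$ because
$\prod_i(T-x_i)=T^n$ in $H_n[T]$.
By Nakayama's lemma and a dimension count, $H_n$ is free over $K[x_n]/(x_n^n)$.
Theorem~\ref{thm:free} now gives the SLP of $H_n$ by induction from $H_1=K$
(this induction also appears in \cite{IMM}), and then the SLP of $A$.
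\end{proof}

\begin{thebibliography}{99}

\bibitem{book}
T. Harima, T. Maeno, H. Morita, Y. Numata, A. Wachi and J. Watanabe,
\emph{The Lefschetz Properties}, Lecture Notes in Math. 2080, Springer, 2013.

\bibitem{HW2}
T. Harima and J. Watanabe,
\emph{The central simple modules of Artinian Gorenstein algebras},
J. Pure Appl. Algebra 210 (2007), 447--463.

\bibitem{HW}
T. Harima and J. Watanabe,
\emph{The strong Lefschetz property for Artinian algebras with non-standard grading},
J. Algebra 311 (2007), 511--537; arXiv:math/0702444.

\bibitem{HW4}
T. Harima and J. Watanabe,
\emph{The commutator algebra of a nilpotent matrix and an application to the theory
of commutative Artinian algebras},
J. Algebra 319 (2008), 2545--2570.

\bibitem{IMM}
A. Iarrobino, P. Macias Marques and C. McDaniel,
\emph{Free extensions and Jordan type},
J. Algebra 549 (2020), 346--364.

\bibitem{Kling}
F. Jonsson Kling,
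\emph{Preserving Lefschetz properties after extension of variables},
arXiv:2503.16990.

\bibitem{PT}
H. V. N. Phuong and Q. H. Tran,
\emph{A new proof of Stanley's theorem on the strong Lefschetz property},
arXiv:2211.13548.

\bibitem{RRR}
L. Reid, L. G. Roberts and M. Roitman,
\emph{On complete intersections and their Hilbert functions},
Canad. Math. Bull. 34 (1991), 525--535.

\bibitem{Wiebe}
A. Wiebe,
\emph{The Lefschetz property for componentwise linear ideals and Gotzmann ideals},
Comm. Algebra 32 (2004), 4601--4611.

\end{thebibliography}

\end{document}
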